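\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Optimal fractional Hardy weights by truncation in time]
{Optimal Hardy Weights for Fractional Laplacians by Truncation in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hake, Keller and Pogorzelski on optimal Hardy weights for fractional Laplacians on graphs, together with their characterization of positive criticality. The idea is to truncate the Riesz kernel in time and to estimate the mutual energy of the two pieces by the semigroup law. Criticality then follows from an upper bound on the return probability at one vertex. The assumptions of Ahlfors regularity and of a lower bound on the measure are not needed.
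\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

A Hardy weight is optimal in the sense of \cite{DFP,KPP18} if it cannot be increased and the inequality has no minimizer. For the fractional Laplacian on $\mathbb Z$, the weight of Ciaurri and Roncal \cite{CR} was shown to be optimal in \cite{KN}, and $\mathbb Z^d$ was treated in \cite{HKPa}. These weights are quotients of time integrals of the heat kernel, a construction studied for general semigroups by Bogdan, Dyda and Kim \cite{BDK}. Hake, Keller and Pogorzelski \cite{HKP} then proved optimality on Ahlfors regular graphs with two-sided heat kernel bounds. Their subsequent paper \cite{HKPb} needs fewer assumptions but concerns a different weight, obtained from the square root of the Green's function.

The proof in \cite{HKP} starts from a characterization of positive criticality, which goes back to \cite{Hake} and is derived with the Royden and Riesz decompositions. It continues with Davies--Gaffney estimates, summation over annuli, analytic dependence on the order of the Riesz kernel, and a Banach--Saks and diagonal argument.

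Here we prove the three main theorems of \cite{HKP} in a more direct way. Positive criticality reduces to one application of the semigroup law, criticality at the endpoint to the identity $n^a\int_n^\infty t^{-a-1}dt=1/a$, and the short time heat kernel bound to one term of the Chapman--Kolmogorov equation.

We use the notation of \cite{HKP}. Let $X$ be countable and $m\colon X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of $c\colon X\to[0,\infty)$ and a symmetric $b\colon X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$. All graphs are connected. We put
\begin{align*}
\cL f(x)&=\frac1{m(x)}\sum_{y}b(x,y)(f(x)-f(y))+\frac{c(x)}{m(x)}f(x),\\
\cQ(f)&=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2+\sum_x c(x)f(x)^2,
\end{align*}
where $\cL$ acts on the space $\cF$ of functions with $\sum_yb(x,y)|f(y)|<\infty$ for all $x$. A function $f\in\cF$ is \emph{superharmonic} if $\cL f\ge0$. Fix $o\in X$. The \emph{extended space} $\cD_0$ is the closure of the finitely supported functions $C_c(X)$ in $\cD=\{\cQ<\infty\}$ for the norm $(\cQ(f)+f(o)^2)^{1/2}$. We write $\ip fg=\sum_X fg\,m$ whenever the terms are non-negative or absolutely summable.

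A function $w\ge0$ is a \emph{Hardy weight} if $\ip w{\varphi^2}\le\cQ(\varphi)$ for all $\varphi\in C_c(X)$, and the graph is \emph{transient} if it has a Hardy weight $w\neq0$. In that case, for each $y$ there is a unique $G(\cdot,y)\in\cD_0$ with $\cL G(\cdot,y)=1_y$. We set $Gk=\sum_yG(\cdot,y)k(y)$ and $\cG=\{k\mid G|k|<\infty\}$.

A Hardy weight $w$ is \emph{critical} if no other Hardy weight dominates it. Then $\cL v=wv$ has a strictly positive solution, unique up to a constant factor \cite[Theorem~5.3]{KPP20}, called the \emph{ground state}. A critical weight is \emph{positive critical} if $\ip w{v^2}<\infty$, and \emph{null-critical} or \emph{optimal} otherwise.

\begin{theorem}[{\cite[Theorem~1]{HKP}}]\label{t:1}
For $w\colon X\to[0,\infty)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $w$ is a non-trivial positive critical Hardy weight.
\item $w=\cL v/v$, where $v\in\cD_0$, $v>0$, $0\neq\cL v\ge0$ and $\cL v^2\in\ell^1(X,m)$.
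\item $w=\cL v/v$, where $v\in\cD_0$, $v>0$ and $0\ne\cL v\ge0$.
\item $w=\cL Gk/Gk=k/Gk$, where $k\in\cG$, $0\ne k\ge0$ and $\ip k{Gk}<\infty$.
\end{enumerate}
\end{theorem}

Let $L$ be the Dirichlet Laplacian, i.e., the self-adjoint operator on $\ell^2(X,m)$ given by the closure of $\cQ$ on $C_c(X)$, and let $p_t(x,y)=e^{-tL}1_y(x)/m(y)$. For $\sigma\in(0,1]$, the power $L^\sigma$ is again the Dirichlet Laplacian of a graph, see Lemma~\ref{l:frac}, so the notions above apply to it. As in \cite[Section~4.2]{HKP}, the \emph{Riesz kernels} and the associated weights are
\[
k_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-tL}1_o\,t^{\alpha-1}dt\quad(\alpha>0),
\qquad w_{\sigma,\alpha}=\frac{k_{\alpha-\sigma}}{k_\alpha},
\]
and $\alpha_{\max}=\sup\{\alpha>0\mid k_\alpha(o)<\infty\}$.

\begin{theorem}[{cf.\ \cite[Theorem~2]{HKP}}]\label{t:2}
Let $\sigma\in(0,1]$ and $\sigma<\alpha<\alpha_{\max}$. Then $w_{\sigma,\alpha}$ is a strictly positive Hardy weight for $L^\sigma$. It is positive critical if and only if $\ip{k_{\alpha-\sigma}}{k_\alpha}<\infty$, and
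\[
\ip{k_{\alpha-\sigma}}{k_\alpha}=m(o)\,k_{2\alpha-\sigma}(o).
\]
\end{theorem}

For the main theorem, let $|x|$ be the distance from $o$ to $x$ in some metric, and let $d\ge1$, $\beta\ge2$. The heat kernel bounds in question are
\begin{equation}\label{HB}\tag{HB}
\frac{C_1}{t^{d/\beta}}\,e^{-c_1(|x|^\beta/t)^{1/(\beta-1)}}\le p_t(x,o)\le
\frac{C_2}{t^{d/\beta}}\,e^{-c_2(|x|^\beta/t)^{1/(\beta-1)}}
\end{equation}
for all $t\ge|x|\ge1$, with positive constants $c_i,C_i$. As is implicit in \cite{HKP}, some vertex is assumed to satisfy $|x|\ge1$, since otherwise \eqref{HB} says nothing. The symbol $\asymp$ denotes two-sided bounds up to positive constants.

\begin{theorem}[{cf.\ \cite[Theorem~3]{HKP}}]\label{t:3}
Assume \eqref{HB} and let $\sigma\in(0,1]$. Then $\alpha_{\max}=d/\beta$, and $L^\sigma$ is transient exactly when $\sigma<d/\beta$. For $\sigma<\alpha<d/\beta$, the function $w_{\sigma,\alpha}$ is a strictly positive Hardy weight with $w_{\sigma,\alpha}(x)\asymp|x|^{-\beta\sigma}$ for $|x|\ge1$. With $\alpha_0=(d+\sigma\beta)/(2\beta)$, it is
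\begin{itemize}
\item[(a)] positive critical if $\alpha<\alpha_0$,
\item[(b)] null-critical if $\alpha=\alpha_0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{HKP} the metric is also required to be intrinsic with jump size $1$, and $m$ to be sub-exponentially bounded from below. For (a) and (b), Ahlfors regularity $m(B_r(o))\asymp r^d$ is assumed as well. None of these hypotheses is used here.
\end{remark}

In fact, (a) and (b) depend only on the heat kernel at $(o,o)$.

\begin{theorem}\label{t:4}
Let $\sigma\in(0,1]$, $\theta>\sigma$ and $\alpha_0=(\theta+\sigma)/2$. Assume $p_t(o,o)\le Ct^{-\theta}$ for $t\ge1$. Then $w_{\sigma,\alpha}$ is positive critical for $\sigma<\alpha<\alpha_0$, and $w_{\sigma,\alpha_0}$ is critical. The latter is null-critical if and only if $\int_1^\infty p_t(o,o)\,t^{\theta-1}dt=\infty$.
\end{theorem}

The closest precedent for our method is due to Takeda and Uemura \cite{TU}. For a transient Dirichlet form with Green kernel $R$, they show under regularity assumptions that $\mu/R\mu$ is critical if $\iint_{K_n\times K_n^c}R\,d\mu\,d\mu$ is bounded along a compact exhaustion $(K_n)$, and they apply this to the fractional Laplacian on $\R^d$. The idea of bounding a mutual energy is theirs. Proposition~\ref{p:cut} is a variant, proved here from scratch, in which the charge may be split arbitrarily. Our contribution is to split it in time. A splitting in space calls for bounds on the volume and on the Green's function between distant pairs of points, whereas a splitting in time involves only $p_t(o,o)$.

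\medskip
\noindent\textbf{Organization of the article.}
Section~\ref{s:pot} lists the textbook facts we use and proves two classical lemmas. Section~\ref{s:crit} contains the criticality criterion and the proof of Theorem~\ref{t:1}. Theorems~\ref{t:2}, \ref{t:4} and~\ref{t:3} are proved in Section~\ref{s:frac}, in this order. No result of \cite{HKP} or \cite{TU} is used.

\section{Extended space and potentials}\label{s:pot}

\subsection{Preliminaries}
Apart from the facts contained in the definitions above, we use the following, see \cite[Chapters~1 and~6]{KLW}.
\begin{itemize}
\item[(F1)] We have $\cD\subseteq\cF$, and Green's formula $\cQ(u,\varphi)=\ip{\cL u}\varphi$ holds for $u\in\cF$ and $\varphi\in C_c(X)$, with absolutely convergent sums.
\item[(F2)] Convergence in $\cD_0$ implies pointwise convergence. On a transient graph, $\cQ^{1/2}$ is an equivalent, complete norm on $\cD_0$.
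\item[(F3)] For $t>0$, the heat kernel is symmetric and strictly positive, and $\sum_yp_t(x,y)m(y)\le1$.
\item[(F4)] The graph is transient if and only if $\int_0^\infty p_t(x,y)\,dt<\infty$ for one, equivalently for every, pair $x,y$. In this case $G(x,y)=m(y)\int_0^\infty p_t(x,y)\,dt$.
\end{itemize}
By (F2) and Fatou's lemma, every Hardy inequality extends to $\cD_0$.

\subsection{Superharmonic functions and potentials}
Both lemmas of this subsection are classical, cf.\ \cite{Fi,KLW}. We include the proofs.

\begin{lemma}\label{l:hardy}
If $v>0$ is superharmonic, then $\cL v/v$ is a Hardy weight.
\end{lemma}

\begin{proof}
For $\varphi\in C_c(X)$, the AM--GM inequality gives
\[
(v(x)-v(y))\Big(\frac{\varphi(x)^2}{v(x)}-\frac{\varphi(y)^2}{v(y)}\Big)\le(\varphi(x)-\varphi(y))^2 .
\]
Hence $\ip{\cL v/v}{\varphi^2}=\cQ(v,\varphi^2/v)\le\cQ(\varphi)$.
\end{proof}

\begin{lemma}\label{l:pot}
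Let the graph be transient and $k\ge0$.
\begin{itemize}
\item[(a)] If $k\in\cG$, then $Gk\in\cF$ and $\cL Gk=k$.
\item[(b)] If $k\in\cG$ and $\ip k{Gk}<\infty$, then $Gk\in\cD_0$ and $\cQ(Gk)=\ip k{Gk}$.
\item[(c)] If $k=\cL v$ with $0\le v\in\cF$, then $k\in\cG$ and $Gk\le v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply $\cL G(\cdot,y)=1_y$ by $k(y)$ and sum over $y$, using Tonelli's theorem.

(b) For $f\in C_c(X)$ we have $Gf\in\cD_0$, and the identity $\cQ(Gf,\varphi)=\ip f\varphi$ extends from $\varphi\in C_c(X)$ to $\varphi\in\cD_0$. Choose $f_n\in C_c(X)$ with $0\le f_n\nearrow k$. For $l\ge n$,
\[
\cQ(Gf_l-Gf_n)=\ip{f_l-f_n}{G(f_l-f_n)}\le\ip{k-f_n}{Gk}\to0\quad(n\to\infty).
\]
So $(Gf_n)$ converges in $\cD_0$ to its pointwise limit $Gk$, and $\cQ(Gk)=\lim_n\ip{f_n}{Gf_n}=\ip k{Gk}$.

(c) It suffices to show $Gf\le v$ for $f\in C_c(X)$ with $0\le f\le k$. Let $\varphi_j\in C_c(X)$ tend to $Gf$ in $\cD_0$ and put $\psi_j=(\varphi_j-v)_+\in C_c(X)$. Since $(s_+-t_+)^2\le(s-t)(s_+-t_+)$ for real $s,t$,
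\begin{align*}
\cQ(\psi_j)\le\cQ(\varphi_j-v,\psi_j)&=\cQ(\varphi_j-Gf,\psi_j)+\ip{f-k}{\psi_j}\\
&\le\cQ(\varphi_j-Gf)^{1/2}\cQ(\psi_j)^{1/2}.
\end{align*}
Thus $\cQ(\psi_j)\to0$, and (F2) gives $(Gf-v)_+=\lim_j\psi_j=0$.
\end{proof}

\section{Hardy weights and positive criticality}\label{s:crit}

\subsection{Critical Hardy weights}
The following criterion has the form of the one in \cite{TU} when $g_n=k1_{K_n}$.

\begin{proposition}\label{p:cut}
Let the graph be transient and $k\in\cG$ with $0\ne k\ge0$. Suppose that $0\le g_n\le k$, $g_n\to k$ pointwise, $\ip{g_n}{Gg_n}<\infty$ for each $n$, and
\[
\sup_n\,\ip{g_n}{G(k-g_n)}<\infty .
\]
Then $k/Gk$ is a critical Hardy weight.
\end{proposition}

The proof uses a standard weak convergence argument. For a Hardy weight $w$ we write $q(u)=\cQ(u)-\ip w{u^2}$, so that $0\le q\le\cQ$ on $\cD_0$.

\begin{lemma}\label{l:weak}
Let $w$ be a Hardy weight. Suppose that $u_n\in\cD_0$ satisfy $\sup_nq(u_n)<\infty$, and that $u_n\to v>0$ and $(\cL-w)u_n\to0$ pointwise. Then $w$ is critical.
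\end{lemma}

\begin{proof}
Let $H$ be the Hilbert space obtained from $(\cD_0,q)$ by factoring out null vectors and completing. Since $q\le\cQ$, the space $C_c(X)$ is dense in $H$. The sequence $(u_n)$ is bounded in $H$, and $q(u_n,\varphi)=\ip{(\cL-w)u_n}\varphi\to0$ for $\varphi\in C_c(X)$. Hence $u_n\to0$ weakly in $H$.

Suppose $w'\ge w$ is a Hardy weight with $w'(z)>w(z)$ for some $z$. Then $(w'-w)(z)\,m(z)\,u(z)^2\le q(u)$ on $\cD_0$, so evaluation at $z$ defines a bounded functional on $H$. This forces $u_n(z)\to0$, contradicting $v(z)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cut}]
Put $v=Gk$, $w=k/v$ and $u_n=Gg_n$. By Lemmas~\ref{l:hardy} and~\ref{l:pot}, $w$ is a Hardy weight, $u_n\in\cD_0$ and $\cQ(u_n)=\ip{g_n}{u_n}$. By dominated convergence $u_n\to v$ pointwise, so $(\cL-w)u_n=g_n-wu_n\to0$ pointwise. Using first $k\ge g_n$ and then $0\le u_n\le v$, we get
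\[
q(u_n)=\ip{g_n}{u_n}-\Big\langle k,\frac{u_n^2}{v}\Big\rangle
\le\Big\langle g_n,\frac{u_n}{v}(v-u_n)\Big\rangle\le\ip{g_n}{G(k-g_n)} .
\]
Now Lemma~\ref{l:weak} applies.
\end{proof}

\subsection{Characterization of positive critical Hardy weights}

\begin{proof}[Proof of Theorem~\ref{t:1}]
(i)$\Rightarrow$(iv). The graph is transient as $w\ne0$. Let $v$ be the ground state and $k=\cL v=wv$. By Lemma~\ref{l:pot}(c), $k\in\cG$ and $Gk\le v$, so $\ip k{Gk}\le\ip w{v^2}<\infty$. The Hardy weight $\cL Gk/Gk=k/Gk$ dominates $k/v=w$. By criticality it equals $w$.

(iv)$\Rightarrow$(iii). Take $v=Gk$ and use Lemma~\ref{l:pot}(a),(b).

(iii)$\Rightarrow$(i). By Lemma~\ref{l:hardy}, $w$ is a non-trivial Hardy weight. It is critical by Lemma~\ref{l:weak} with $u_n=v$. Its ground state is $v$, and $\ip w{v^2}\le\cQ(v)<\infty$.

(ii)$\Leftrightarrow$(iii). Assume (iii). Since $v(y)^2\le2v(x)^2+2(v(x)-v(y))^2$, we have $v^2\in\cF$, and
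\[
m(x)\cL v^2(x)=2m(x)w(x)v(x)^2-\sum_yb(x,y)(v(x)-v(y))^2-c(x)v(x)^2 .
\]
Therefore $\sum_X|\cL v^2|\,m\le2\ip w{v^2}+2\cQ(v)\le4\cQ(v)$, which gives (ii). The converse is trivial.
\end{proof}

\section{Fractional Laplacians on graphs}\label{s:frac}

Below, $C$ denotes a positive constant which may change from line to line. By the spectral theorem, $p_t(o,o)$ is non-increasing in $t$ and at most $1/m(o)$. Keeping one term of the Chapman--Kolmogorov equation gives
\begin{equation}\label{e:CK}
p_{s+t}(x,z)\ge m(y)\,p_s(x,y)\,p_t(y,z).
\end{equation}
With $s=1$ we obtain, for each $x$, a constant $C_x$ such that for all $t>0$
\begin{equation}\label{e:comp}
p_t(x,o)\le C_x\,p_{t+1}(o,o)\le C_x\,p_t(o,o),\qquad p_t(o,o)\le C_x\,p_{t+1}(x,o).
\end{equation}
In particular $0<k_\alpha(x)\le C_xk_\alpha(o)$, and
\begin{equation}\label{e:fin}
k_\alpha\text{ is finite everywhere}\iff k_\alpha(o)<\infty\iff\int_1^\infty p_t(o,o)\,t^{\alpha-1}dt<\infty .
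\end{equation}
So $k_\alpha$ is finite for $0<\alpha<\alpha_{\max}$.

\subsection{The fractional Laplacian}
We let $e^{-tL}$ act through its kernel on all $f\colon X\to[0,\infty]$ and put
\[
I^\alpha f=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-tL}f\;t^{\alpha-1}dt,\qquad\text{so that } k_\alpha=I^\alpha1_o .
\]
Tonelli's theorem, the semigroup law and the beta integral
\begin{equation}\label{e:beta}
\int_0^t\frac{s^{\alpha-1}}{\Gamma(\alpha)}\frac{(t-s)^{\gamma-1}}{\Gamma(\gamma)}\,ds=\frac{t^{\alpha+\gamma-1}}{\Gamma(\alpha+\gamma)}
\end{equation}
show that, for $\alpha,\gamma>0$ and $f,g\ge0$,
\begin{equation}\label{e:I}
I^\alpha I^\gamma f=I^{\alpha+\gamma}f,\qquad\ip{I^\alpha f}g=\ip f{I^\alpha g}.
\end{equation}
The next lemma is Bochner's subordination, and the argument is the usual one, cf.\ \cite[Section~4.1]{HKP}.

\begin{lemma}\label{l:frac}
For $\sigma\in(0,1]$, the operator $L^\sigma$ is the Dirichlet Laplacian of a connected graph over $(X,m)$. This graph is transient if and only if $k_\sigma(o)<\infty$. In that case its Green's operator $G^\sigma$ agrees with $I^\sigma$ on non-negative functions.
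\end{lemma}

\begin{proof}
For $\sigma=1$ this is (F4). Let $\sigma<1$ and $d\nu=|\Gamma(-\sigma)|^{-1}t^{-1-\sigma}dt$, so that $\lambda^\sigma=\int_0^\infty(1-e^{-t\lambda})\,d\nu$ for $\lambda\ge0$. For $f\in\ell^2(X,m)$,
\[
\ip f{f-e^{-tL}f}=\frac12\sum_{x,y}m(x)m(y)p_t(x,y)(f(x)-f(y))^2+\ip{1-e^{-tL}1}{f^2}.
\]
All terms are non-negative by (F3). Integrating against $\nu$ shows that $\|L^{\sigma/2}f\|^2$, finite or not, is the energy of $f$ with respect to
\[
b_\sigma(x,y)=m(x)m(y)\int_0^\infty p_t(x,y)\,d\nu\quad(x\ne y),\qquad c_\sigma=m\int_0^\infty(1-e^{-tL}1)\,d\nu .
\]
As $\lambda^\sigma\le1+\lambda$, the space $D(L^{1/2})$ embeds continuously and densely in $D(L^{\sigma/2})$. Hence $C_c(X)$ is a form core for $L^\sigma$, and $f=1_x$ gives $\sum_yb_\sigma(x,y)+c_\sigma(x)<\infty$. Since $b_\sigma>0$ off the diagonal, the first claim follows.

If $0\le h\in C_c(X)$ has spectral measure $\mu$ with respect to $L$, then
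\[
\int_0^\infty\ip{e^{-tL^\sigma}h}h\,dt=\int_{[0,\infty)}\lambda^{-\sigma}d\mu(\lambda)=\ip{I^\sigma h}h\in[0,\infty].
\]
Apply (F4) to $(b_\sigma,c_\sigma)$. The choice $h=1_o$ gives the transience criterion. In the transient case, the choices $h=1_x$, $1_y$ and $1_x+1_y$ show that $G^\sigma$ and $I^\sigma$ have the same kernel.
\end{proof}

\subsection{Hardy weights for the fractional Laplacian}

\begin{proof}[Proof of Theorem~\ref{t:2}]
The functions $k_\sigma$, $k_{\alpha-\sigma}$ and $k_\alpha$ are finite and strictly positive. By Lemma~\ref{l:frac} and \eqref{e:I}, $L^\sigma$ is transient and
\[
k_\alpha=G^\sigma k_{\alpha-\sigma},\qquad
\ip{k_{\alpha-\sigma}}{k_\alpha}=\ip{1_o}{I^{2\alpha-\sigma}1_o}=m(o)k_{2\alpha-\sigma}(o).
\]
By Lemmas~\ref{l:pot}(a) and~\ref{l:hardy}, $w_{\sigma,\alpha}$ is a Hardy weight, and $k_\alpha$ is a strictly positive solution of the ground state equation. If $\ip{k_{\alpha-\sigma}}{k_\alpha}$ is finite, Theorem~\ref{t:1} gives positive criticality. Conversely, if $w_{\sigma,\alpha}$ is positive critical, then $k_\alpha$ is its ground state, so $\ip{k_{\alpha-\sigma}}{k_\alpha}=\ip{w_{\sigma,\alpha}}{k_\alpha^2}<\infty$.
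\end{proof}

We come to the main step.

\begin{proof}[Proof of Theorem~\ref{t:4}]
By \eqref{e:fin} we have $\alpha_{\max}\ge\theta>\alpha_0$. For $\sigma<\alpha<\alpha_0$ we have $2\alpha-\sigma<\theta$, so $w_{\sigma,\alpha}$ is positive critical by Theorem~\ref{t:2}. Since $2\alpha_0-\sigma=\theta$, the same theorem and \eqref{e:fin} show that $w_{\sigma,\alpha_0}$ is positive critical exactly when $\int_1^\infty p_t(o,o)t^{\theta-1}dt<\infty$. It remains to prove that $w_{\sigma,\alpha_0}$ is critical.

Put $a=\alpha_0-\sigma=\theta-\alpha_0>0$. We apply Proposition~\ref{p:cut} to $L^\sigma$ with $k=k_a$ and
\[
g_n=\frac1{\Gamma(a)}\int_0^ne^{-sL}1_o\,s^{a-1}ds\;\nearrow\;k_a .
\]
Since $\ip{e^{-sL}1_o}{e^{-tL}1_o}=m(o)^2p_{s+t}(o,o)\le m(o)^2p_t(o,o)$, we have
\begin{equation}\label{e:head}
\ip{g_n}{e^{-tL}1_o}\le Cn^a\,p_t(o,o)
\end{equation}
with $C$ independent of $n$ and $t$. In particular,
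\[
\ip{g_n}{G^\sigma g_n}\le\ip{g_n}{k_{\alpha_0}}\le Cn^ak_{\alpha_0}(o)<\infty.
\]
Next, enlarging the domain $\{s>n\}$ to $\{r+s>n\}$ and using \eqref{e:beta} gives
\begin{align*}
G^\sigma(k_a-g_n)&=\int_n^\infty\!\!\int_0^\infty e^{-(r+s)L}1_o\,\frac{r^{\sigma-1}s^{a-1}}{\Gamma(\sigma)\Gamma(a)}\,dr\,ds\\
&\le\frac1{\Gamma(\alpha_0)}\int_n^\infty e^{-tL}1_o\,t^{\alpha_0-1}dt .
\end{align*}
Pairing with $g_n$ and using \eqref{e:head}, we conclude that for all $n\ge1$
\[
\ip{g_n}{G^\sigma(k_a-g_n)}\le Cn^a\int_n^\infty t^{\alpha_0-\theta-1}dt=Cn^a\int_n^\infty t^{-a-1}dt=\frac Ca .
\]
Hence $k_a/G^\sigma k_a=w_{\sigma,\alpha_0}$ is critical.
\end{proof}

\subsection{Asymptotics of the fractional Hardy weights}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Put $\theta=d/\beta$. For one fixed $x$ with $|x|\ge1$, the bounds \eqref{HB} give $p_t(x,o)\asymp t^{-\theta}$ for $t\ge|x|$. By \eqref{e:comp}, and since $p_t(o,o)$ is positive and monotone,
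\begin{equation}\label{e:diag}
p_t(o,o)\asymp t^{-\theta},\qquad t\ge1 .
\end{equation}
By \eqref{e:fin}, $k_\alpha$ is therefore finite exactly when $\alpha<\theta$. So $\alpha_{\max}=\theta$, and the statement on transience follows from Lemma~\ref{l:frac}. By Theorem~\ref{t:2}, $w_{\sigma,\alpha}$ is a strictly positive Hardy weight for $\sigma<\alpha<\theta$. Assertions (a) and (b) follow from \eqref{e:diag} and Theorem~\ref{t:4}.

For the asymptotics it suffices to show that, for each $\gamma\in(0,\theta)$,
\begin{equation}\label{e:riesz}
k_\gamma(x)\asymp|x|^{\beta\gamma-d},\qquad|x|\ge1,
\end{equation}
and to take $\gamma=\alpha-\sigma$ and $\gamma=\alpha$. Let $r=|x|\ge1$. For $0<t<r$ we use \eqref{e:CK}, monotonicity, \eqref{e:diag} and the upper bound in \eqref{HB} at time $r$ to get
\[
p_t(x,o)\le\frac{p_r(x,o)}{m(o)\,p_{r-t}(o,o)}\le\frac{p_r(x,o)}{m(o)\,p_r(o,o)}\le Ce^{-c_2r}.
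\]
Thus the times $t<r$ contribute at most $Cr^\gamma e^{-c_2r}\le Cr^{\beta\gamma-d}$ to $k_\gamma(x)$. For $t\ge r$ we insert \eqref{HB} and substitute $t=r^\beta s$. Up to constants, these times contribute at least (for $i=1$) and at most (for $i=2$)
\[
r^{\beta\gamma-d}\int_{r^{1-\beta}}^\infty s^{\gamma-\theta-1}\exp\big(-c_i\,s^{-1/(\beta-1)}\big)\,ds .
\]
This integral lies between the corresponding integrals over $(1,\infty)$ and $(0,\infty)$. Both are positive, finite and independent of $r$, which proves \eqref{e:riesz}.
\end{proof}

\end{document}
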